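\documentclass[12pt, a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wnorm}[1]{\lvert #1\rvert}
\newcommand{\tnorm}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Sym}{\mathfrak{S}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
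\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Dominated splittings and the attainable Lyapunov spectra of quasi-compact operator cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the Lyapunov exponents of an operator cocycle satisfying a Lasota-Yorke inequality can respond to perturbations of Keller-Liverani type, without any hyperbolicity assumption. The possible limiting spectra are exactly those that are weakly majorised by the unperturbed spectrum, with equality at each index where the fast space dominates both the slow space and the Lasota-Yorke rate. This form of domination is therefore necessary and sufficient for the stability of an Oseledets splitting; it is strictly weaker than the hyperbolicity assumed in a theorem of Crimmins. In the stable case we obtain H\"older error bounds up to the optimal exponent. We apply the results to random expanding maps of the circle.
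\end{abstract}

\section{Introduction}

The statistical behaviour of an expanding or hyperbolic map is governed by the isolated eigenvalues of its Perron-Frobenius operator on a suitable Banach space $(X,\norm{\cdot})$. Changing the map, adding noise or discretising seldom produces a perturbation of small operator norm. The perturbation is, however, often small in the triple norm $\tnorm{A}=\sup_{\norm f\le1}\wnorm{Af}$ associated to a weaker norm $\wnorm{\cdot}$. Keller and Liverani \cite{KL} (see also \cite{GL}) showed that, given a uniform Lasota-Yorke inequality, this makes the isolated eigenvalues and their projections vary H\"older continuously.

For a random system driven by an ergodic invertible map $\sigma$ of $(\Omega,\PP)$, the operator is replaced by a cocycle $Q^n_\omega=Q_{\sigma^{n-1}\omega}\cdots Q_\omega$, and the eigenvalues by Lyapunov exponents $\gamma_1(Q)\ge\gamma_2(Q)\ge\cdots$. We write $\Lambda_d=\gamma_1+\dots+\gamma_d$ and call $d$ a \emph{gap} if $\gamma_d>\gamma_{d+1}$. Each gap carries an Oseledets projection $\Pi_{d,Q}(\omega)$ onto a $d$-dimensional fast space $U_{d,Q}(\omega)$ along a slow space $V_{d,Q}(\omega)$. The Lasota-Yorke inequality, which we assume for $Q$ throughout, reads
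\begin{equation}\label{eq:ly}
\norm{Q_\omega^nf}\le C_1r^n\norm f+C_2R^n\wnorm f\qquad(n\ge1),
\end{equation}
where $0<r<R$. Crimmins \cite[Theorem A]{Cr} proved that the exponents and projections above the level $\log r$ are stable if the Oseledets splitting is \emph{hyperbolic}. This asks that at every gap considered there be constants $r<\mu<\lambda$ such that, uniformly in $\omega$, fast vectors grow at least like $\lambda^n$ and slow vectors at most like $\mu^n$. The theorem gives no rate of convergence, and H\"older rates are conjectured in \cite[Section 4]{Cr}. Our aim is to describe what happens without hyperbolicity, and to find the rates.

An earlier stability theorem under uniform hypotheses is due to Bogensch\"utz \cite{Bog}. For the top Oseledets space of a mixing Markov cocycle much more is known, including rates, linear response and numerical approximation \cite{FGQ,DS,CN,GLN}. Lower exponents can be unstable: Gonz\'alez-Tokman and Quas \cite{GTQ3} found collapsing spectra for random Blaschke products, and characterised the members of that family that are stable in operator norm. For invertible matrix cocycles the link between instability and lack of domination goes back to Ma\~n\'e, Bochi \cite{Boc} and Bochi and Viana \cite{BV}, and Bessa and Carvalho \cite{BC} studied generic compact cocycles on Hilbert space. Bochi and Bonatti \cite{BB} used majorisation to describe the spectra obtained by perturbing long periodic orbits of a diffeomorphism. Theorem \ref{thmA} is modelled on their result. In our setting the operators need not be injective, the perturbations need not be small in norm, and the Lasota-Yorke inequality has to be preserved. As a result the number $r$ enters the answer.

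Let $\m(A)=\inf_{\norm f=1}\norm{Af}$. We let $\D_r(Q)$ be the set of gaps $d$ for which there is $N\ge1$ with
\begin{equation}\label{eq:dom}
2\max\left\{\norm{Q^N_\omega|_{V_{d,Q}(\omega)}},\,r^N\right\}\le\m\left(Q^N_\omega|_{U_{d,Q}(\omega)}\right)\quad\text{for a.e. }\omega.
\end{equation}
Thus the fast space is required to dominate the slow space (compare \cite{BM,QTZ}) and also the constant $r$. Put $\gamma_j^r=\max\{\gamma_j,\log r\}$. Let $\mathcal M_r(Q)$ be the set of sequences $\xi_1\ge\xi_2\ge\dots\ge\log r$ such that
\[
\xi_1+\dots+\xi_d\le\gamma^r_1(Q)+\dots+\gamma_d^r(Q)\quad\text{for all $d$, with equality if }d\in\D_r(Q).
\]

An \emph{$r$-perturbation} of $Q$ is a sequence of cocycles $P_k$ that tends to $Q$ in the triple norm, uniformly in $\omega$, and obeys Lasota-Yorke inequalities at every rate larger than $r$ (Definition \ref{def:pert}). This includes the perturbations of \cite{Cr}. It is \emph{strict} if the $P_k$ are also uniformly $\wnorm{\cdot}$-bounded, as in \cite{KL}. For the converse statements we use the following hypothesis.
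\begin{itemize}
\item[(H)] The two norms are inequivalent, $Q$ is equicontinuous in the sense of \eqref{eq:equi}, and $\lim_j\gamma_j(Q)\le\log r$.
\end{itemize}
It holds in the usual situation, where $Q$ is $\wnorm{\cdot}$-bounded and the unit ball of $X$ is $\wnorm{\cdot}$-pre-compact. \emph{Ampleness} (Definition \ref{def:ample}) is a condition on the pair of norms, which the Sobolev spaces used in \cite{Cr} satisfy.

\begin{mainthm}\label{thmA}
\leavevmode
\begin{enumerate}
\item For every $r$-perturbation $(P_k)$ of $Q$, each coordinatewise limit point of $(\gamma_j^r(P_k))_{j\ge1}$ lies in $\mathcal M_r(Q)$.
\item Assume \textup{(H)}. For every $\xi\in\mathcal M_r(Q)$ and $d\ge1$ there is an $r$-perturbation with $\gamma^r_j(P_k)\to\xi_j$ for all $j\le d$. It can be taken to be strict if $X$ is ample and $Q$ is $\wnorm{\cdot}$-bounded.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thmB}
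Assume \textup{(H)}, and let $d$ be a gap of $Q$ with $\gamma_d(Q)>\log r$. The following are equivalent.
\begin{enumerate}
\item $d\in\D_r(Q)$.
\item $\Lambda_d(P_k)\to\Lambda_d(Q)$ for every $r$-perturbation.
\item For every $r$-perturbation, $d$ is eventually a gap of $P_k$, and $\tnorm{\Pi_{d,P_k}(\omega)-\Pi_{d,Q}(\omega)}\to0$ essentially uniformly.
\item The previous statement holds with convergence in probability.
\end{enumerate}
If $X$ is ample and $Q$ is $\wnorm{\cdot}$-bounded, the equivalence also holds for strict $r$-perturbations.
\end{mainthm}

The rate of convergence is governed by the uniform expansion rate of the fast space. For a gap $d$ of $Q$ set
\[
\lambda_d=\lim_{n\to\infty}\Big(\essinf_\omega\m\big(Q^n_\omega|_{U_{d,Q}(\omega)}\big)\Big)^{1/n}.
\]
If $d\in\D_r(Q)$ then $r<\lambda_d\le R$. We write $d_H$ for the Hausdorff distance between the unit spheres of two subspaces.

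\begin{mainthm}\label{thmC}
Let $d\in\D_r(Q)$, let $(P_k)$ be an $r$-perturbation, put $\epsilon_k=\esssup_\omega\tnorm{P_{k,\omega}-Q_\omega}$, and let
\[
0<\eta<\eta_d:=\frac{\log(\lambda_d/r)}{\log(R/r)}.
\]
There is $C$ such that for all large $k$ we have $d\in\D_r(P_k)$, $\esssup_\omega\norm{\Pi_{d,P_k}(\omega)}\le C$ and
\[
\wnorm{\Lambda_d(P_k)-\Lambda_d(Q)}+\esssup_\omega d_H\big(V_{d,P_k}(\omega),V_{d,Q}(\omega)\big)\le C\epsilon_k^\eta.
\]
The quantity $\esssup_\omega\tnorm{\Pi_{d,P_k}(\omega)-\Pi_{d,Q}(\omega)}$ tends to zero if $Q$ is equicontinuous, and is at most $C\epsilon_k^\eta$ if $\esssup_\omega\wnorm{Q^n_\omega}=O(R^n)$. The bounds for $\Lambda_d$ and for the projections fail in general when $\eta>\eta_d$.
\end{mainthm}

Theorems \ref{thmA}(1) and \ref{thmC} contain \cite[Theorem A]{Cr}, and they confirm the conjectured H\"older bounds for projections, slow spaces and simple exponents. For multiple exponents the conjecture is false; see Section \ref{sec:examples}. The perturbations that we construct are finite-rank modifications of $Q$. We do not claim that they arise from perturbations of the underlying maps.

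Stability is proved by rescaling the cocycle so that \eqref{eq:dom} becomes an exponential dichotomy, and then perturbing its Green's function. For the converse we first adjoin to $Q$ some modes of very small weak norm which grow at a rate close to $r$. At every index outside $\D_r(Q)$, neighbouring Oseledets directions can then be exchanged by a small perturbation. By scheduling these exchanges along a Rokhlin tower we make each direction spend a prescribed fraction of its time at each exponent.

Section \ref{sec:prelims} fixes the setting. Theorems \ref{thmA}(1) and \ref{thmC} are proved in Section \ref{sec:stability}, and Theorems \ref{thmA}(2) and \ref{thmB} in Section \ref{sec:attain}. Section \ref{sec:app} treats expanding circle maps. Two technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelims}

Throughout, $(X,\norm{\cdot})$ is an infinite-dimensional separable complex Banach space, and $\wnorm{\cdot}\le\norm{\cdot}$ is a second norm in which the closed $\norm{\cdot}$-unit ball is closed. In the language of \cite{Cr}, $X$ is a normal Saks space. For an operator $A$ we write $\norm A$ and $\wnorm A$ for the two operator norms, and set
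\[
\norm A_*=\sup_{\wnorm f\le1}\norm{Af}.
\]
This dominates $\norm A$, $\wnorm A$ and $\tnorm A$, and satisfies $\norm{BA}_*\le\norm B\norm A_*$.

The map $\sigma$ is an ergodic, invertible, measure-preserving transformation of a Lebesgue probability space $(\Omega,\PP)$. A \emph{cocycle} is an essentially bounded, strongly measurable map $P:\Omega\to\mathcal L(X)$. A norm applied to such a map means its essential supremum, and products are taken along orbits: for cocycles $P$ and $\Delta$ we have $(P^j\Delta)_\omega=P^j_{\sigma\omega}\Delta_\omega$. We ignore null sets and often omit $\omega$.

Several constructions choose, for each $\omega$, finitely many vectors and functionals subject to Borel conditions. By the Jankov-von Neumann theorem \cite[Theorem 18.1]{Ke}, the set of $\omega$ for which a choice exists is measurable, and the choice can be made measurably. We use this without further comment.

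\subsection{Lyapunov exponents}

Let $c_j(A)$ be the infimum of $\norm{A|_Y}$ over closed subspaces $Y$ of codimension less than $j$. We use the multiplicative ergodic theorem in the following standard form; see \cite{GTQ1} for the splitting and \cite{Bl,BM,GTQ2} for volume growth.

\begin{theorem}\label{thm:met}
Let $P$ be a cocycle.
\begin{enumerate}
\item The limits $\gamma_j(P)=\lim_n\frac1n\log c_j(P^n_\omega)\in[-\infty,\infty)$ exist and are constant a.e. There is a submultiplicative function $\Vol_d$ on $\mathcal L(X)$, comparable to $c_1\cdots c_d$ with constants depending only on $d$, such that $\Lambda_d(P)=\inf_n\frac1n\int\log\Vol_d(P^n_\omega)\,d\PP$.
\item For each gap $d$ there is a splitting $X=U_{d,P}\oplus V_{d,P}$ whose projections $\Pi_{d,P}$ are strongly measurable and commute with $P$. We have $\frac1n\log\norm{P^n_\omega|_{V_{d,P}}}\to\gamma_{d+1}(P)$. On the $d$-dimensional bundle $U_{d,P}$ the cocycle is invertible, satisfies the integrability hypotheses of the classical two-sided Oseledets theorem, and has exponents $\gamma_1(P),\dots,\gamma_d(P)$.
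\end{enumerate}
\end{theorem}

We set $U_{0,P}=\{0\}$ and $V_{0,P}=X$. The number $\lim_j\gamma_j(Q)$ is the index of compactness of $Q$. It is at most $\log r$ when the unit ball is $\wnorm{\cdot}$-pre-compact \cite[Lemma C.5]{GTQ1}.

Suppose that $W$ is a measurable field of $M$-dimensional subspaces with $P_\omega W(\omega)\subseteq W(\sigma\omega)$. The functions
\[
q_n(\omega)=\sup_{\norm f\le1}\dist\big(P^n_\omega f,W(\sigma^n\omega)\big)
\]
are submultiplicative, and we denote their exponential growth rate by $\chi(P/W)$. Note that $\chi(P/W)\le\gamma_{M+1}(P)$ if $M$ is a gap and $W\oplus V_{M,P}=X$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:quot}
We have $\gamma_{M+1}(P)\le\chi(P/W)$, and $U_{d,P}\subseteq W$ for every gap $d$ with $\gamma_d(P)>\chi(P/W)$. For $j\le M$,
\[
\gamma_j(P|_W)\le\gamma_j(P)\le\max\{\gamma_j(P|_W),\chi(P/W)\}.
\]
\end{lemma}

\subsection{Perturbations}

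Following \cite{Cr}, we call $Q$ \emph{equicontinuous} if for each $\nu>0$ there is $C_\nu$ such that
\begin{equation}\label{eq:equi}
\wnorm{Q_\omega f}\le\nu\norm f+C_\nu\wnorm f\quad\text{for a.e. $\omega$ and all }f.
\end{equation}
This holds if $Q$ is $\wnorm{\cdot}$-bounded, that is, if $\wnorm Q<\infty$.

\begin{definition}\label{def:pert}
Let $\rho\ge r$. A sequence of cocycles $(P_k)$ is a \emph{$\rho$-perturbation} of $Q$ if $\tnorm{P_k-Q}\to0$ and for each $s>\rho$ there is $C_s\ge1$ with the following property. For every $n\ge1$ there is $B_n$ such that, for all sufficiently large $k$,
\begin{equation}\label{eq:pert}
\norm{P^n_{k,\omega}f}\le C_ss^n\norm f+B_n\wnorm f\quad\text{for a.e. $\omega$ and all }f.
\end{equation}
It is \emph{strict} if $\sup_k\wnorm{P_k}<\infty$.
\end{definition}

\begin{remark}
If the $P_k$ satisfy \eqref{eq:ly} with common constants, as in \cite{Cr}, then \eqref{eq:pert} holds for all $s>r$. Conversely, let $(P_k)$ be a strict $r$-perturbation and $s>r$. For some $N$ and $B$ we have $\norm{P_k^Nf}\le s^N\norm f+B\wnorm f$ for all large $k$. Iteration shows that these $P_k$ satisfy \eqref{eq:ly} with rate $s$ and common constants $C_1',C_2',R'$. Strict perturbations therefore belong to the classes considered in \cite{Cr,KL}.
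\end{remark}

\begin{definition}\label{def:ample}
For $t>0$ define a norm by $\norm f_t=\inf_{b\in X}(\norm{f-b}+t^{-1}\wnorm b)$. We call $X$ \emph{ample} if there is $C_0\ge2$ such that, for every $p$, there are arbitrarily small $t>0$ and $p$-dimensional subspaces on which $\wnorm h\le C_0t\norm h$ and $\norm h\le C_0\norm h_t$.
\end{definition}

Informally, an ample space has many independent vectors of frequency about $1/t$.

Our stability arguments use the weak norm mostly through the following symmetric relation. Two cocycles $P,P'$ with difference $\Delta$ are \emph{$(C,s,n)$-close} if
\[
\norm P,\ \norm{P'}\le C\qquad\text{and}\qquad\norm{P^j\Delta},\ \norm{(P')^j\Delta}\le Cs^j\quad(0\le j\le n).
\]

\begin{lemma}\label{lem:close}
If $(P_k)$ is a $\rho$-perturbation and $s>\rho$, then there is $C$ such that, for every $n$, the cocycles $P_k$ and $Q$ are $(C,s,n)$-close for all large $k$.
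\end{lemma}
\begin{proof}
The case $n=1$ of \eqref{eq:pert} bounds $\norm{P_k}$. With $\Delta_k=P_k-Q$ we have $\norm{P_k^j\Delta_k}\le C_ss^j\norm{\Delta_k}+B_j\tnorm{\Delta_k}$, and the last term tends to zero. For $Q^j\Delta_k$ use \eqref{eq:ly}.
\end{proof}

\section{Stability of dominated splittings}\label{sec:stability}

This section rests on two propositions, neither of which needs compactness or weak continuity.

\begin{proposition}\label{prop:usc}
For every $r$-perturbation and every $d\ge1$,
\[
\limsup_{k\to\infty}\sum_{j\le d}\gamma^r_j(P_k)\le\sum_{j\le d}\gamma_j^r(Q).
\]
\end{proposition}

Say that a cocycle $P$ is \emph{$(s,N)$-dominated at $d$} if it commutes with a strongly measurable family of rank-$d$ projections whose ranges $U$ and kernels $V$ satisfy
\[
2\max\{\norm{P^N_\omega|_V},s^N\}\le\m(P^N_\omega|_U)\quad\text{a.e.}
\]
Since $c_d(P^n_\omega)\ge\m(P^n_\omega|_U)$ and $c_{d+1}(P_\omega^n)\le\norm{P_\omega^n|_V}$, the index $d$ is then a gap and $\gamma_d(P)>\log s$. Comparing growth rates gives $V=V_{d,P}$, and Lemma \ref{lem:quot} gives $U=U_{d,P}$. Hence $d\in\D_s(P)$.

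\begin{proposition}\label{prop:persist}
Given $C,s>0$ and $N$, there are $n_0$ and $N'$ with the following property. If two cocycles are $(C,s,n_0)$-close and one of them is $(s,N)$-dominated at $d$, then the other is $(s,N')$-dominated at $d$.
\end{proposition}

\subsection{Upper semicontinuity}

\begin{proof}[The proof of Proposition \ref{prop:usc}]
Fix $s>r$ and $n$, and let $P=Q+\Delta$ be $(C,s,n)$-close to $Q$. We use the telescoping identity $P^n=Q^n+\sum_{i<n}P^{n-1-i}\Delta Q^i$, as in \cite[Section 3.1]{Cr}. It gives
\[
\norm{P_\omega^nf}\le C'\sum_{i=0}^ns^{n-i}\norm{Q^i_\omega f},
\]
with $C'$ independent of $n$. For $j\ge1$ let $e$ be the largest gap of $Q$ below $j$, or $0$ if there is none. Then $V_{e,Q}$ has codimension less than $j$, and so
\[
c_j(P^n_\omega)\le C'F_{j,n}(\omega),\qquad F_{j,n}(\omega):=\sum_{i=0}^ns^{n-i}\norm{Q^i_\omega|_{V_{e,Q}}}.
\]
The functions $\frac1n\log F_{j,n}$ are uniformly bounded and converge to $\gamma_j^s(Q)$, because $\gamma_{e+1}(Q)=\gamma_j(Q)$. By Lemma \ref{lem:close} and Theorem \ref{thm:met}(1),
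\[
\limsup_k\Lambda_d(P_k)\le\frac{C''}n+\sum_{j\le d}\frac1n\int\log F_{j,n}\,d\PP .
\]
Letting $n\to\infty$ and then $s\to r$ we get $\limsup_k\Lambda_d(P_k)\le\sum_{j\le d}\gamma_j^r(Q)$ for every $d$. The claim follows because $\sum_{j\le d}\gamma_j^r=\max_{0\le i\le d}(\Lambda_i+(d-i)\log r)$.
\end{proof}

\subsection{Persistence of domination}\label{sec:persist}

The rescaling below is Gourmelon's separator construction \cite{Go}. Encoding a dichotomy in the resolvent of a weighted shift is a classical idea of Mather (see \cite{CL}). It was combined with Keller-Liverani theory in \cite{CN} to study the top Oseledets space.

\begin{proof}[The proof of Proposition \ref{prop:persist}]
Denote the dominated cocycle by $Q$, its projections by $\Pi$, and the other cocycle by $P=Q+\Delta$. We shall not use \eqref{eq:ly}. Constants implied by $\lesssim$ depend only on $C,s,N$.

\paragraph{Rescaling.}
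If $f=u+v\in U\oplus V$ and $\mu=\m(Q_\omega^N|_U)$, then $\norm{Q_\omega^Nf}\ge\mu\norm u-\frac\mu2\norm v\ge\frac\mu2(\norm u-\norm f)$. As $\mu\ge2s^N$, we get $\norm\Pi\lesssim1$. Put $\theta=2^{-1/(2N)}$ and $w(\omega)=\theta\,\m(Q^N_\omega|_U)^{1/N}$. Then
\[
s/\theta\le w\le C,\qquad\norm{Q_\omega^N|_V}\le(\theta w(\omega))^N,\qquad\m(Q^N_\omega|_U)=(w(\omega)/\theta)^N.
\]
Write $\hat Q=Q/w$, $\hat P=P/w$ and $\hat\Delta=\Delta/w$. For a residue $i$ modulo $N$, cut $[0,n)$ into blocks $[j,j+N)$ with $j\equiv i$ and two remainders of length less than $N$. Apply the bounds above on each block; the remainders contribute factors that are bounded above, and bounded below on $U$. The geometric mean over $i$ of the resulting inequalities is
\[
\norm{\hat Q^n|_V}\lesssim\theta^n,\qquad\norm{(\hat Q^n|_U)^{-1}}\lesssim\theta^n.
\]
Closeness gives $\norm{\hat P^j\hat\Delta},\norm{\hat Q^j\hat\Delta}\lesssim\theta^j$ for $j\le n_0$.

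\paragraph{The Green's function.}
Let $\vartheta=\sqrt\theta$. Let $\mathcal A$ be the Banach algebra of sequences $(A_n)_{n\in\Z}$ of bounded strongly measurable maps $\Omega\to\mathcal L(X)$, with
\[
(AB)_n(\omega)=\sum_jA_{n-j}(\sigma^j\omega)B_j(\omega),\qquad\norm A_{\mathcal A}=\sum_n\vartheta^{-\wnorm n}\norm{A_n}<\infty.
\]
We place cocycles in degree $1$ and projections in degree $0$. For $n\ge1$ let $\hat Q^{-n}$ denote $(\hat Q^n|_U)^{-1}\Pi$, placed in degree $-n$. Then $1-\hat Q$ has the inverse
\[
G=\sum_{n\ge0}\hat Q^n(1-\Pi)-\sum_{n\ge1}\hat Q^{-n},\qquad\norm G_{\mathcal A}\lesssim1,
\]
and $\norm{\hat P^j\hat\Delta}_{\mathcal A},\norm{\hat Q^j\hat\Delta}_{\mathcal A}\lesssim\vartheta^j$ for $j\le n_0$. The element $T=\sum_{j<n}\hat P^j+\hat P^nG$ satisfies
\[
(1-\hat P)T=1-\hat P^n\hat\Delta G,\qquad T(1-\hat P)=1-\hat P^nG\hat\Delta.
\]
Since $G$ commutes with $\hat Q$, telescoping gives
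\[
\hat P^nG\hat\Delta=G\hat Q^n\hat\Delta+\sum_{i<n}(\hat P^{n-1-i}\hat\Delta)\,G\,(\hat Q^i\hat\Delta).
\]
Both error terms therefore have $\mathcal A$-norm $\lesssim n\vartheta^n$ if $n\le n_0$. Fix $n$ so that these norms are at most $\frac12$, and require $n_0\ge n$. Then $G'=(1-\hat P)^{-1}$ exists and $\norm{G'}_{\mathcal A}\lesssim1$.

\paragraph{The perturbed splitting.}
Set $\Pi'=1-G'_0$. Comparing degrees in $(1-\hat P)G'=G'(1-\hat P)=1$ shows that for $n\ge1$
\[
G'_n=\hat P^n(1-\Pi')=(1-\Pi')\hat P^n,\qquad-\Pi'=\hat P^nG'_{-n}=G'_{-n}\hat P^n,\qquad G'_{-n}=\hat P^jG'_{-n-j}\quad(j\ge0).
\]
Thus $\Pi'$ commutes with $\hat P$, and hence with $G'$. Letting $j\to\infty$ in
\[
\Pi'(1-\Pi')=-G'_{-j}G'_j\qquad\text{and}\qquad(1-\Pi')G'_{-n}=G'_jG'_{-n-j}
\]
shows that both left-hand sides vanish. So $\Pi'$ is a projection, with range $U'$ and kernel $V'$, say. The cocycle $P$ is invertible on $U'$, and $G'_{-n}=-(\hat P^n|_{U'})^{-1}\Pi'$. Consequently
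\begin{equation}\label{eq:dich}
\norm{\Pi'}\lesssim1,\qquad\norm{\hat P^n|_{V'}}\lesssim\vartheta^n,\qquad\norm{(\hat P^n|_{U'})^{-1}}\lesssim\vartheta^n.
\end{equation}
As $w\ge s$, the domination inequality holds for $P$ with some $N'$ depending only on $C,s,N$.

\paragraph{The rank.}
The degree $0$ part of the resolvent identity is
\begin{equation}\label{eq:res}
\Pi-\Pi'=(G\hat\Delta G')_0=(G'\hat\Delta G)_0.
\end{equation}
Multiplying on the left by $\Pi$ or by $\Pi'$ we obtain
\begin{equation}\label{eq:angles}
\norm{\Pi(1-\Pi')}\lesssim\norm{\Pi\Delta},\qquad\norm{\Pi'(1-\Pi)}\lesssim\norm{\Pi'\Delta}.
\end{equation}
Now $\Pi'\hat\Delta=-G'_{-n_0}\hat P^{n_0}\hat\Delta$ has norm $\lesssim\vartheta^{n_0}$, and likewise for $\Pi\hat\Delta$. Take $n_0$ so large that the left-hand sides in \eqref{eq:angles} are at most $\frac12$. For $u\in U'$ we have $u=\Pi'\Pi u+\Pi'(1-\Pi)u$, so $\norm u\lesssim\norm{\Pi u}$. In the same way $\Pi'$ is injective on $U$. Hence $\dim U'=d$, and $J=\Pi|_{U'}$ is an isomorphism onto $U$ with $\norm{J^{\pm1}}\lesssim1$.
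\end{proof}

\subsection{The proofs of Theorems \ref{thmC} and \ref{thmA}(1)}

\begin{proof}[The proof of Theorem \ref{thmC}]
If \eqref{eq:dom} holds then $Q$ is $(s,2N)$-dominated at $d$ for some $s>r$. By Lemma \ref{lem:close} the preceding proof applies to $P=P_k$ for all large $k$. This gives $d\in\D_r(P_k)$ and the bound on $\Pi'=\Pi_{d,P_k}$. We keep the notation of that proof and write $\epsilon=\epsilon_k$, which we may assume to lie in $(0,1)$. Implied constants are now only required to be independent of $k$ and $n$.

Choose $\lambda\in(r,\lambda_d)$ with $\eta':=\log(\lambda/r)/\log(R/r)>\eta$. For every $n$ we have $\Pi\Delta=Q^{-n}Q^n\Delta$, and so by \eqref{eq:ly}
\begin{equation}\label{eq:rate}
\norm{\Pi\Delta}\lesssim\lambda^{-n}\norm{Q^n\Delta}\lesssim\lambda^{-n}(r^n+\epsilon R^n).
\end{equation}
For $n=n_\epsilon:=\lceil\log(1/\epsilon)/\log(R/r)\rceil$ the right-hand side is $\lesssim\epsilon^{\eta'}$.

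From $\Pi P=Q\Pi+\Pi\Delta$ we get
\begin{equation}\label{eq:conj}
JPJ^{-1}=Q|_U+\Pi\Delta J^{-1}.
\end{equation}
The sum of the exponents on a finite-dimensional bundle is the integral of the logarithm of the absolute determinant, and is unchanged by a bounded conjugacy. Since $Q|_U$ has a uniformly bounded inverse, \eqref{eq:conj} gives $\wnorm{\Lambda_d(P)-\Lambda_d(Q)}\lesssim\epsilon^{\eta'}$. Next, the bound on $J^{-1}$ and \eqref{eq:angles} give
\[
\norm{\Pi'(1-\Pi)}\lesssim\norm{\Pi\Pi'(1-\Pi)}=\norm{\Pi(1-\Pi')(1-\Pi)}\lesssim\epsilon^{\eta'}.
\]
Thus $d_H(V,V')\le2\max\{\norm{\Pi(1-\Pi')},\norm{\Pi'(1-\Pi)}\}\lesssim\epsilon^{\eta'}$.

We turn to the projections. Choose $\ell$ with $\m(Q_\omega^\ell|_U)\ge2\lambda^\ell$ a.e. For large $k$ the $\ell$th iterate of \eqref{eq:conj} expands all vectors by at least $\lambda^\ell$. Hence $P^{-n}:=(P^n|_{U'})^{-1}\Pi'$ has norm $\lesssim\lambda^{-n}$. Substitute $G=\sum_{j<n}\hat Q^j+G\hat Q^n$ in \eqref{eq:res}. The weights $w$ cancel in every product of total degree $0$, so with $Z=Q^n\Delta$ we find
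\begin{align*}
\Pi-\Pi'={}&-\sum_{j<n}Q^j\Delta P^{-j-1}+\sum_{a=1}^nQ^{-a}ZP^{a-n-1}\\
&-\sum_{a\ge0}\Big(Q^a(1-\Pi)\,(ZP^{-n-1})\,P^{-a}+Q^{-a}\,(Q^{-n-1}Z)\,P^a(1-\Pi')\Big).
\end{align*}
In each term of the last sum the two outer factors traverse the same orbit segment in opposite directions. By \eqref{eq:dich} and its analogue for $Q$, the product of their norms at a given $\omega$ is $\lesssim\vartheta^{2a}$. Therefore, for every $n\ge1$,
\[
\tnorm{\Pi-\Pi'}\lesssim\sum_{j<n}\lambda^{-j}\tnorm{Q^j\Delta}+n\lambda^{-n}(r^n+\epsilon R^n).
\]
If $Q$ is equicontinuous then $\tnorm{Q^j\Delta}\to0$ as $k\to\infty$, by induction on $j$, and we conclude by letting $k\to\infty$ and then $n\to\infty$. If $\wnorm{Q^j}\lesssim R^j$ then the first sum is $\lesssim n\epsilon(R/\lambda)^n$. Taking $n=n_\epsilon$ gives the bound $n_\epsilon\epsilon^{\eta'}\lesssim\epsilon^\eta$. Sharpness is shown in Example \ref{ex:sharp}.
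\end{proof}

Theorem \ref{thmA}(1) follows: the inequalities defining $\mathcal M_r(Q)$ come from Proposition \ref{prop:usc}, and the equalities from Theorem \ref{thmC}.

\begin{corollary}\label{cor:indiv}
If $a<b$ belong to $\D_r(Q)\cup\{0\}$ and $\gamma_{a+1}(Q)=\gamma_b(Q)$, then $\gamma_j(P_k)\to\gamma_j(Q)$ for $a<j\le b$ and every $r$-perturbation.
\end{corollary}
\begin{proof}
If $\xi\in\mathcal M_r(Q)$ then $\xi_{a+1},\dots,\xi_b$ have mean $\gamma_b(Q)$, and the largest of them is at most $\gamma_b(Q)$.
\end{proof}

Every gap of a hyperbolic Oseledets splitting lies in $\D_r(Q)$, and the projections onto Oseledets spaces are differences of the $\Pi_{d,Q}$. Corollary \ref{cor:indiv} and Theorem \ref{thmC} thus recover \cite[Theorem A]{Cr}. If $\wnorm Q<\infty$, the condition $\wnorm{Q^n}=O(R^n)$ can always be arranged by increasing $R$.

\subsection{Examples}\label{sec:examples}

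Let $X=\ell^1$ with basis $e_0,e_1,\dots$ and weak norm $\wnorm f=\sum_j(r/R)^j\wnorm{f_j}$.

\begin{example}[The exponent is sharp]\label{ex:sharp}
Let $r<\lambda<R$, and define a constant cocycle by $Qe_0=\lambda e_0$ and $Qe_j=re_{j-1}$ for $j\ge1$. It satisfies \eqref{eq:ly} with $C_1=C_2=1$, and $\wnorm Q\le R$. It commutes with $\Pi f=(\sum_j(r/\lambda)^jf_j)e_0$, and $\norm{Q^n(1-\Pi)}\le2r^n$. So $1\in\D_r(Q)$ and $\lambda_1=\lambda$.

Let $P_kf=Qf+f_0e_k$, so that $\epsilon_k=(r/R)^k$. For large $k$ we have $\wnorm{P_k}\le R$ and $\norm{P_kf}\le r\norm f+(\lambda+1)\wnorm f$, which gives \eqref{eq:ly} with the same $r,R$ and common constants. Let $z_k>\lambda$ solve $z=\lambda+(r/z)^k$. It is an eigenvalue of $P_k$, with the uniformly bounded eigenvector $f=e_0+\sum_{j=1}^kr^{k-j}z_k^{j-k-1}e_j$, and
\[
z_k-\lambda\sim(r/\lambda)^k=\epsilon_k^{\eta_1}.
\]
Since $\gamma_2^r(P_k)\to\log r$, the vector $f$ spans the fast space of $P_k$. The $e_1$-coordinate of $f-\Pi f$ is $(z_k-\lambda)/r$. Hence the top exponent and its projection both move by at least a constant multiple of $\epsilon_k^{\eta_1}$.
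\end{example}

In the next two examples $\zeta\circ\sigma^n$ are independent fair signs, $r$ is small and $R$ is large. The cocycles act on $\vspan\{e_0,e_1\}$ and vanish on the other basis vectors.

\begin{example}[Domination without hyperbolicity]
For $Q=e^\zeta\operatorname{diag}(2,1)$ we have $\D_r(Q)=\{1,2\}$. The splitting at index $1$ is not hyperbolic: the uniform lower rate on the fast space is $2/e$, while the uniform upper rate on the slow space is $e$.
\end{example}

\begin{example}[Multiple exponents]
The cocycle $Q=\operatorname{diag}(e^\zeta,e^{-\zeta})$ has the double exponent $0$ and satisfies the hypotheses of \cite[Theorem A]{Cr}. Let $P$ be obtained by setting both off-diagonal entries equal to $\epsilon\in(0,1/e)$. Matrices of this kind are known to have only log-H\"older exponents \cite{GG}, and the lower bound is short. Cut time into blocks of length $n+1$, and use the first step of each block to pass to the coordinate favoured by its other $n$ steps. As all entries are non-negative, this gives
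\[
\gamma_1(P)\ge\frac{\mathbb E\wnorm{S_n}-\log(1/\epsilon)}{n+1},
\]
where $S_n$ is a sum of $n$ fair signs. Since $\mathbb E\wnorm{S_n}\ge\sqrt{n/3}$, the choice $n=\lceil12\log^2\epsilon\rceil$ yields $\gamma_1(P)\ge c/\log(1/\epsilon)$. So there is no H\"older bound for the individual exponents.
\end{example}

\section{The attainable spectra}\label{sec:attain}

In this section we assume (H). If $\PP$ has an atom then $\Omega$ is a finite cycle, and every gap with $\gamma_d(Q)>\log r$ lies in $\D_r(Q)$. In that case $\mathcal M_r(Q)$ is a single point, and Theorems \ref{thmA}(2) and \ref{thmB} follow from Section \ref{sec:stability}. We therefore assume that $\PP$ is non-atomic.

Let $C_0$ be as in Definition \ref{def:ample} if $X$ is ample, and let $C_0=2$ otherwise. For $g\ge1$ put $K_g=C_0^2g2^g$.

\begin{definition}
Let $g\ge1$, and let $D$ be zero or a gap of $Q$. A \emph{frame of order $k$} consists of a Kakutani tower whose columns have height at least $k$, a number $t>0$, and measurable $h_i(\omega)\in X$ and $\phi_i(\omega)\in X^*$, $1\le i\le g$, such that:
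\begin{enumerate}[label=(F\arabic*)]
\item $\phi_i(h_j)=\delta_{ij}$, and $\phi_i$ vanishes on $U_{D,Q}$.
\item $\norm{h_i}\le K_g$, $\wnorm{h_i}\le K_g/k$ and $\wnorm{\phi_i(f)}\le\min\{\norm f,\wnorm f/t\}$. If $X$ is ample then also $\wnorm{h_i}\le K_gt$.
\item $\phi_i(\sigma^n\omega)Q^n_\omega h_j(\omega)=0$ whenever $n\ge1$ and $\sigma^n\omega$ lies $n$ levels above $\omega$ in the tower.
\end{enumerate}
We write $\pi=\sum_ih_i\phi_i$, a projection with range $H=\vspan\{h_i\}$. For bounded measurable scalars $a=(a_1,\dots,a_g)$ we set
\[
Q[a]_\omega=Q_\omega(1-\pi_\omega)+\sum_ia_i(\omega)\,h_i(\sigma\omega)\,\phi_i(\omega).
\]
\end{definition}

Thus $Q[a]$ agrees with $Q$ on $U_{D,Q}$ and multiplies $h_i$ by $a_i$. Note that $\norm{h_i}\ge1$ and $\wnorm{h_i}\ge t$.

Call $\rho\in(r,R)$ \emph{regular} if it differs from all the numbers $e^{\gamma_j(Q)}$ and $\lambda_d$. For such $\rho$ let $D$ be the number of $j$ with $\gamma_j(Q)>\log\rho$, which is finite by (H). Put $M=D+g$ and
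\[
x=(\gamma_1(Q),\dots,\gamma_D(Q),\log\rho,\dots,\log\rho)\in\mathbb R^M.
\]
An index $1\le d<M$ is \emph{free} if it does not belong to $\D_r(Q)\cap[1,D]$. Let $\Sym$ be the group generated by the transpositions $\tau_d=(d\ \ d+1)$ with $d$ free. The main result of this section is the following.

\begin{proposition}\label{prop:main}
Fix $g$, a regular $\rho$, a probability vector $(p_\tau)_{\tau\in\Sym}$ and $\nu>0$. There are a frame of order at least $1/\nu$, constants $a_i\in(0,\rho]$, a cocycle $\tilde P=Q[a]+T$ with $\norm T_*\le\nu$, and linearly independent $\tilde P$-equivariant line fields $L_1,\dots,L_M$ with the following properties.
\begin{enumerate}
\item The exponent of $\tilde P$ on $L_i$ is within $\nu$ of $\sum_\tau p_\tau x_{\tau(i)}$, and $\chi(\tilde P/\bigoplus_iL_i)<\log\rho$.
\item There are disjoint sets $\Omega_\tau$ with $\wnorm{\PP(\Omega_\tau)-p_\tau}\le\nu$ on which $T|_H=0$ and $L_i=E_{\tau(i)}$ for all $i$. Here $E_{D+i}=\C h_i$, and $E_1,\dots,E_D$ are line fields with $E_1\oplus\dots\oplus E_d=U_{d,Q}$ for each gap $d\le D$ of $Q$.
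\end{enumerate}
\end{proposition}

\subsection{Frames}

\begin{lemma}
Frames of every order exist.
\end{lemma}
\begin{proof}
Let $p=D+2kg$. We first find $t>0$ and a $p$-dimensional subspace $Z$ on which $\wnorm h\le\norm h/k$ and $\norm h\le C_0\norm h_t$. In the ample case these come from Definition \ref{def:ample}, together with $\wnorm h\le C_0t\norm h$.

In general, the norms are inequivalent on every closed subspace of finite codimension. Otherwise $X$ would be $\wnorm{\cdot}$-complete, contradicting (H) by the open mapping theorem. So we can choose unit vectors $f_1,\dots,f_p$ of arbitrarily small weak norm, each annihilated by norming functionals of its predecessors. The coefficients of a unit vector in their span $Z$ are at most $2^p$, so we can arrange that $\wnorm h\le\norm h/k$ on $Z$. Since the unit ball is $\wnorm{\cdot}$-closed, $\norm h_t$ increases to $\norm h$ as $t\downarrow0$. By Dini's theorem $\norm h\le2\norm h_t$ on $Z$ for small $t$.

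Take a Kakutani tower with heights in $[k,2k)$, and define the frame one level at a time. If $\omega$ is on level $\ell$, let
\[
Y=U_{D,Q}(\omega)+\sum_{n=1}^\ell Q^n_{\sigma^{-n}\omega}H(\sigma^{-n}\omega),
\]
so that $\dim Y+g\le p$. We use the Krein-Krasnosel'skii-Milman lemma \cite[Chapter IV, Lemma 2.3]{Ka}: in any normed space, if $\dim Y'<\dim Z$ then some unit vector of $Z$ has distance $1$ from $Y'$. Applying it for $\norm{\cdot}_t$, together with the Hahn-Banach theorem, we choose successively $z_i\in Z$ and $\phi_i$ with
\[
\norm{z_i}_t=\phi_i(z_i)=1,\qquad\wnorm{\phi_i(f)}\le\norm f_t,\qquad\phi_i=0\text{ on }Y+\vspan\{z_j:j<i\}.
\]
The matrix $(\phi_i(z_j))$ is unitriangular with entries of modulus at most $1$, so the entries of its inverse are at most $2^g$. Let $(h_i)$ be the basis of $\vspan\{z_i\}$ dual to $(\phi_i)$. Then $\norm{h_i}\le C_0g2^g$, and (F1)--(F3) follow.
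\end{proof}

\begin{lemma}\label{lem:admissible}
Fix $g$ and $\rho\ge r$. Let $P_k=Q[a^k]+T_k$ be formed from frames whose orders tend to infinity, where $D$ may depend on $k$. If $\limsup_k\max_i\norm{a^k_i}_\infty\le\rho$ and $\norm{T_k}_*\to0$, then $(P_k)$ is a $\rho$-perturbation. It is strict if $X$ is ample and $\wnorm Q<\infty$.
\end{lemma}
\begin{proof}
Write $Q[a^k]=A+S$ with $A=Q(1-\pi)$. By (F2) and \eqref{eq:equi}, $\tnorm\pi$, $\tnorm{Q\pi}$ and $\tnorm S$ tend to zero. In the ample case $\wnorm\pi$ and $\wnorm S$ are bounded uniformly in $k$, which gives the last assertion. It remains to check \eqref{eq:pert}. Fix $\rho<s'<s$ and $n$, and let $k$ be large. Below, $C$ is independent of $n$ and $k$, and $B_n$ is independent of $k$.

Expand $A^n$ into terms $\pm Q^{b_q}\pi\cdots Q^{b_1}\pi Q^{b_0}$, where $b_1,\dots,b_q\ge1$. By (F3) a term vanishes if two factors $\pi$ occur during the same passage through a column. An orbit segment of length $n$ meets at most two such passages, so only terms with $q\le2$ survive. There are at most $(n+1)^2$ of them. For $b\le n$ and large $k$,
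\[
\norm{Q^b\pi}\le C_1r^b\norm\pi+C_2R^b\tnorm\pi\le Cr^b.
\]
Applying \eqref{eq:ly} to the factor $Q^{b_0}$ gives $\norm{A^nf}\le C(n+1)^2r^n\norm f+B_n\wnorm f$.

By (F1) we have $AS=0$ and $\norm{S^j}\le C(s')^j$. Hence $Q[a^k]^n=\sum_{j\le n}S^{n-j}A^j$, and after increasing $B_n$,
\[
\norm{Q[a^k]^nf}\le C(n+1)^3(s')^n\norm f+B_n\wnorm f .
\]
Finally $\norm{P_k^n-Q[a^k]^n}\le s^n$ for large $k$, and $(n+1)^3(s')^n\le Cs^n$.
\end{proof}

\subsection{Exchanging Oseledets directions}

We begin with a two-norm version of the interchange of directions used in \cite{Boc,BV}. It does not require invertibility.

\begin{lemma}\label{lem:inter}
Let $m\ge1$, let $X_0,\dots,X_m$ be vector spaces, each with two norms $\wnorm{\cdot}\le\norm{\cdot}$, and let $A_j:X_j\to X_{j+1}$ be linear. Let $0<\epsilon<1$. Suppose that two orbits $u_{j+1}=A_ju_j$ and $v_{j+1}=A_jv_j$ satisfy $v_m\ne0$ and
\begin{equation}\label{eq:weak}
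\epsilon\Gamma\wnorm{v_m}>2\norm{u_m},\qquad\text{where}\quad\Gamma=\epsilon\frac{\wnorm{u_0}}{\norm{v_0}}\prod_{0<j<m}\Big(1+\epsilon\frac{\wnorm{v_j}}{\norm{v_j}}\Big).
\end{equation}
Then there are operators $K_j$ of rank at most one with $\norm{K_j}_*\le\epsilon$, and a scalar $c$ with $\wnorm c\ge\Gamma$, such that
\[
(1+K_m)A_{m-1}(1+K_{m-1})\cdots A_0(1+K_0)u_0=cv_m.
\]
\end{lemma}
\begin{proof}
By the Hahn-Banach theorem, for $f\ne0$ and any $f'$ there is $K$ of rank at most one with $Kf=f'$ and $\norm K_*=\norm{f'}/\wnorm f$. For $0<j<m$ choose $K_j$ in this way with $K_jv_j=\epsilon\wnorm{v_j}v_j/\norm{v_j}$, and choose $K_0$ with $K_0u_0=\pm\epsilon\wnorm{u_0}v_0/\norm{v_0}$. Since $K_j$ has range $\C v_j$, the image of $u_0$ before $K_m$ acts is $u_m+cv_m$, where $c=c_0\pm\Gamma$ and $c_0$ does not depend on the sign. Pick the sign so that $\wnorm c\ge\Gamma$. By \eqref{eq:weak}, $\wnorm{u_m+cv_m}>\norm{u_m}/\epsilon$. We can therefore take $K_m(u_m+cv_m)=-u_m$.
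\end{proof}

A first consequence, proved in the appendix, is a variant of the theorem of Arnold and Cong \cite{AC} on the density of simple spectrum.

\begin{lemma}\label{lem:simple}
Let $M$ be a gap of a cocycle $P$, and let $\delta>0$. There is a measurable $K$ with $\norm K_*\le\delta$ and range in $U_{M,P}$ such that $P(1+K)$ has $M$ distinct exponents on $U_{M,P}$, each within $\delta$ of the corresponding exponent of $P$. Moreover $K$ maps each Oseledets space in $U_{M,P}$ into itself, and vanishes on those of dimension one.
\end{lemma}

We call a gap $d$ of $P$ \emph{$\epsilon$-weak} if, for a set of $\omega$ of positive measure, there are $m\ge1$, $u_0\in U_{d,P}(\omega)$ and $v_0\in V_{d,P}(\omega)$ whose $P$-orbits satisfy the hypotheses of Lemma \ref{lem:inter}. At such a gap two directions can be exchanged exactly, without disturbing the others.

\begin{lemma}\label{lem:gate}
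Suppose that $\gamma_1(P)>\dots>\gamma_{M+1}(P)$, with Oseledets lines $E_1,\dots,E_M$, and that $d<M$ is $\epsilon$-weak. There are $\ell\ge1$ and a set of positive measure such that, for $\omega$ in this set, there are operators $\tilde P_0,\dots,\tilde P_{\ell-1}$ with $\norm{\tilde P_j-P_{\sigma^j\omega}}_*\le2\epsilon\norm P$ and
\[
\tilde P_{\ell-1}\cdots\tilde P_0E_i(\omega)=E_{\tau_d(i)}(\sigma^\ell\omega)\qquad(1\le i\le M).
\]
\end{lemma}

We call such a finite sequence a \emph{gate} for $\tau_d$. After shrinking the set we may assume that the factors by which a gate expands the lines $E_i$ are bounded away from $0$ and $\infty$.

\begin{proof}
We drop $P$ from the notation for the fast and slow spaces. Choose unit vectors $e_i(\omega)\in E_i(\omega)$ and dual functionals $\psi_i(\omega)$ with $\wnorm{\psi_i(f)}\le\Theta(\omega)\wnorm f$, where $\Theta$ is measurable and finite. Fix a typical $\omega$ as in the definition of a weak gap, and put $n=m+1$. Lemma \ref{lem:inter} provides operators $\tilde P_j=P_{\sigma^j\omega}(1+K_j)$, $j<n$, whose product $\Phi$ maps $u_0\ne0$ into $V_d(\sigma^n\omega)$. All further modifications will have finite rank and arbitrarily small $\norm{\cdot}_*$.

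\paragraph{Injectivity.}
For $j=0,\dots,n-2$ in turn, suppose that $\tilde P_{j-1}\cdots\tilde P_0$ is injective on $U_M(\omega)$, with image $Y$. The space $(\tilde P_{n-1}\cdots\tilde P_{j+1})^{-1}V_d(\sigma^n\omega)$ has finite codimension. Choose a finite-rank $F$ with range in this space that is injective on $Y$ and has $\norm F_*<\infty$. Then $\tilde P_j+zF$ is injective on $Y$ for all but finitely many $z$, and we replace $\tilde P_j$ by such an operator with $z$ small. We still have $\Phi u_0\in V_d$.

\paragraph{General position.}
Let $S$ be the matrix of $\Pi_{M}\Phi|_{U_M(\omega)}$ in the bases $(e_i)$. Its $d$th leading principal minor vanishes. By the previous step, we can replace $S$ by any nearby matrix by modifying $\tilde P_{n-1}$. The $M$ leading principal minors are irreducible polynomials of distinct degrees. Hence the matrices at which only the $d$th vanishes are dense in the zero set of the $d$th, and we may assume that $S$ is such a matrix.

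The Bruhat decomposition gives $S=S_-S_0S_+$, with $S_-$ lower unitriangular, $S_+$ upper unitriangular and $S_0$ monomial. The leading principal minors of $S_0$ equal those of $S$. So the permutation underlying $S_0$ preserves $\{1,\dots,j\}$ exactly when $j\ne d$, which means that it is $\tau_d$. Therefore
\begin{equation}\label{eq:bruhat}
\Phi S_+^{-1}e_i(\omega)\in b_ie_{\tau_d(i)}(\sigma^n\omega)+V_{\tau_d(i)}(\sigma^n\omega),\qquad b_i\ne0.
\end{equation}

\paragraph{Corrections in the past and future.}
Let $\omega'=\sigma^{-n'}\omega$, and define $K$ on $U_M(\omega')$ by $P^{n'}_{\omega'}(1+K)=S_+^{-1}P^{n'}_{\omega'}$. Its matrix is strictly upper triangular, with $(i,j)$ entry $O(e^{-n'(\gamma_i-\gamma_j)+o(n')})$. Extend $K$ to $X$ using the $\psi_i(\omega')$. By recurrence $\Theta(\omega')$ is bounded along a sequence $n'\to\infty$, and along it $\norm K_*\to0$. Replace $P_{\omega'}$ by $P_{\omega'}(1+K)$. The lines $E_i(\omega')$ are now carried to those spanned by the vectors \eqref{eq:bruhat}.

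Apply $n''$ further steps of $P$. Since vectors in $V_j$ grow more slowly than $e_j$, the resulting lines are spanned by vectors $e_j+y_j$ with $\norm{y_j}\to0$ as $n''\to\infty$. Along a sequence of $n''$ for which $\Theta$ is bounded, the matrix $(\psi_i(e_j+y_j))$ tends to the identity. So there is $K'$ with $K'(e_j+y_j)=-y_j$ and $\norm{K'}_*\to0$. One last step of $P(1+K')$ completes a gate starting at $\omega'$.

There are countably many possibilities for $(n',n,n'')$, so one of them occurs on a set of positive measure.
\end{proof}

The next lemma says that a uniformly fast space whose gap is not weak is dominated, with uniform constants.

\begin{lemma}\label{lem:notweak}
Given $0<\epsilon<1$ and $B\ge1$ there is $n_*$ with the following property. Let $d$ be a gap of $P$ that is not $\epsilon$-weak. Suppose that for some $N\ge1$ and $\mu>0$, almost everywhere,
\[
\m(P^N_\omega|_{U_{d,P}})\ge\mu\qquad\text{and}\qquad\norm{P^N_\omega f}\le\mu\big(\tfrac14\norm f+B\wnorm f\big)\quad(f\in X).
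\]
Then $2\norm{P_\omega^{n_*N}|_{V_{d,P}}}\le\m(P_\omega^{n_*N}|_{U_{d,P}})$ almost everywhere.
\end{lemma}
\begin{proof}
The hypotheses give $\norm u\le2B\wnorm u$ on $U_{d,P}$. Put $\mu_i=\m(P^{iN}_\omega|_{U_{d,P}})$, so that $\mu_{i+1}\ge\mu\mu_i$. For a unit vector $v_0\in V_{d,P}(\omega)$ with orbit $(v_j)$ set
\[
\alpha_i=\norm{v_{iN}}/\mu_i,\qquad\beta_i=\wnorm{v_{iN}}/\mu_i,\qquad\kappa=8B^2\epsilon^{-2}.
\]
We must show that $\alpha_{n_*}\le\frac12$, and need only consider times at which the orbit is non-zero. We have $\alpha_{i+1}\le\frac14\alpha_i+B\beta_i$. Moreover, \eqref{eq:weak} fails when $m=iN$ and $u_0$ is a unit vector attaining $\mu_i$. Hence
\begin{equation}\label{eq:fail}
B\beta_i\le\frac\kappa2\prod_{0<j<i}\Big(1+\epsilon\frac{\beta_j}{\alpha_j}\Big)^{-1}.
\end{equation}
By induction $\alpha_i\le\kappa$ for all $i$. Applying this bound at $\sigma^{iN}\omega$, and using the supermultiplicativity of $\m$, we get $\alpha_{i'}\le\kappa\alpha_i$ for $i'\ge i$.

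Call $i\ge1$ \emph{visible} if $\alpha_i\le4B\beta_i$. If $i$ is not visible then $\alpha_{i+1}\le\frac12\alpha_i$. If $i$ is visible and is preceded by $\ell$ visible indices, then \eqref{eq:fail} gives
\begin{equation}\label{eq:small}
\alpha_i\le2\kappa\big(1+\epsilon/(4B)\big)^{-\ell}.
\end{equation}
Let $n_*=(\ell+1)^2$. The interval $[1,n_*]$ contains either $\ell+1$ visible indices or $\ell+1$ consecutive invisible ones. In both cases \eqref{eq:small} holds for some $i\le n_*$. Thus $\alpha_{n_*}\le2\kappa^2(1+\epsilon/(4B))^{-\ell}$, which is at most $\frac12$ for a suitable $\ell=\ell(\epsilon,B)$.
\end{proof}

\subsection{The proof of Proposition \ref{prop:main}}

Fix $\epsilon\in(0,1)$. At the end it will be chosen small in terms of $\nu$, $g$ and $Q$.

\paragraph{Step 1: adjoining the frame.}
For each $k$ take a frame of order $k$, and put $W=U_{D,Q}\oplus H$. By Lemma \ref{lem:admissible} the cocycles $A=Q[0]$ form an $r$-perturbation. They agree with $Q$ on $U_{D,Q}$, so $\gamma_j(A)\ge\gamma_j(Q)$ for $j\le D$. Since $\gamma^r_{D+1}(Q)<\log\rho$, Proposition \ref{prop:usc} at index $D+1$ shows that $\gamma_{D+1}(A)<\log\rho$ for large $k$. Comparing growth rates we get $X=U_{D,Q}\oplus V_{D,A}$, and so $\chi(A/U_{D,Q})<\log\rho$. For any $a$ the operator $Q[a]^n-A^n$ has range in $H$. Hence $\chi:=\chi(Q[a]/W)$ is independent of $a$, and $\chi<\log\rho$.

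Let $\delta=\delta_k\in(0,1/k)$; we are free to decrease it after the frame has been chosen. Take constants $\rho=a_1>\dots>a_g$ very close to $\rho$. By Lemma \ref{lem:quot}, $M$ is a gap of $Q[a]$ with fast space $W$. The Oseledets spaces in $W$ are those of $Q$ in $U_{D,Q}$ and the lines $\C h_i$. Lemma \ref{lem:simple} gives
\[
P=P_k=Q[a](1+K),\qquad\norm K_*\le\delta,\qquad K|_H=0,
\]
with $\gamma_1(P)>\dots>\gamma_M(P)>\chi(P/W)=\chi$ and $\wnorm{\gamma_j(P)-x_j}\le\delta$ for $j\le M$. Its Oseledets lines $E_1,\dots,E_M$ have the form stated in the proposition. By Lemma \ref{lem:admissible}, $(P_k)$ is a $\rho$-perturbation.

\paragraph{Step 2: free indices are weak.}
We show that if the $\delta_k$ are small enough, then for all large $k$ every free index $d$ is $\epsilon$-weak for $P_k$. If $x_d>x_{d+1}$ then $d\le D$ is a gap of $Q$ and $\lambda_d\ne\rho$. So there are three cases.

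\emph{(i) $x_d=x_{d+1}$.} Let $\beta(\omega)>0$ be the minimum of $\wnorm f$ over unit vectors $f\in W(\omega)$. Take $\delta$ with $2\delta<\int\log(1+\epsilon\beta)\,d\PP$, and take non-zero $u_0\in E_d(\omega)$ and $v_0\in E_{d+1}(\omega)$. By Birkhoff's theorem, the product in \eqref{eq:weak} grows exponentially faster than $\norm{u_m}/\norm{v_m}$. Hence \eqref{eq:weak} holds for large $m$ along any sequence on which $\beta(\sigma^m\omega)$ is bounded below.

\emph{(ii) $x_d>x_{d+1}$ and $\lambda_d<\rho$.} We claim that for every $c>0$ there is a set of $\omega$ of positive measure for which
\begin{equation}\label{eq:slow}
\norm{Q^m_\omega u_0}<c\rho^m\wnorm{u_0}\quad\text{for some $m\ge1$ and }u_0\in U_{d,Q}(\omega).
\end{equation}
If not, every backward $Q$-orbit $(u_{-j})$ in $U_{d,Q}$ satisfies $\wnorm{u_{-j}}\le c^{-1}\rho^{-j}\norm{u_0}$ for $j\ge1$. Choose $s\in(r,\rho)$ and $N$ with $C_1r^N\le s^N$. Then \eqref{eq:ly} gives
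\[
\norm{u_{-j}}\le s^N\norm{u_{-j-N}}+C\rho^{-j}\norm{u_0}.
\]
We have $s^n\norm{u_{-n}}\to0$ because $\log s<\gamma_d(Q)$. Iterating therefore gives $\norm{u_{-j}}\le C'\rho^{-j}\norm{u_0}$, with $C'$ independent of $\omega$. This contradicts $\lambda_d<\rho$ and proves the claim.

Take $c=\epsilon^2t/(2K_g)$. If $\delta$ is small then \eqref{eq:slow} also holds for $P$ on a set of positive measure. The $P$-orbit of $v_0=h_1(\omega)\in V_{d,P}(\omega)$ has $\norm{v_0}\le K_g$ and $\wnorm{v_m}\ge t\rho^m$. So \eqref{eq:weak} holds.

\emph{(iii) $x_d>x_{d+1}$ and $\lambda_d>\rho$.} Choose $s\in(\rho,\lambda_d)$, let $C_s$ be the constant in \eqref{eq:pert} for $(P_k)$, and fix $N$ with $\m(Q^N_\omega|_{U_{d,Q}})\ge5C_ss^N$ a.e. On $U_{d,P_k}=U_{d,Q}$ we have $P_k\to Q$ uniformly in norm. So for large $k$ the two inequalities assumed in Lemma \ref{lem:notweak} hold with $\mu=4C_ss^N$ and with $B$ independent of $k$. Suppose that $d$ is not $\epsilon$-weak for infinitely many $k$. Then these $P_k$ are $(s,n_*N)$-dominated at $d$. By Lemma \ref{lem:close} and Proposition \ref{prop:persist}, $Q$ is $(s,N')$-dominated at $d$ for some $N'$. Thus $d\in\D_r(Q)$, contradicting the freeness of $d$.

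\paragraph{Step 3: scheduling the exchanges.}
Fix $k\ge1/\nu$ so large that Step 2 applies and $\delta<\min\{\epsilon,\nu/2\}$. By Lemma \ref{lem:gate}, $P$ has gates for all the generators of $\Sym$. List the elements of $\Sym$ as $\tau^1,\dots,\tau^q$, put $\tau^0=\tau^{q+1}=\mathrm{id}$, and write each $\tau^{j+1}(\tau^j)^{-1}$ as a word in the generators.

Let $\nu'>0$. By ergodicity there is $n_1$ such that, for $\omega$ in a set $\Omega'$ of measure at least $1-\nu'$, each of these words can be spelt by disjoint gates lying in the first $n_1$ steps of the orbit of $\omega$. For large $n$ put
\[
t_0=0,\qquad t_j=t_{j-1}+n_1+\lfloor np_{\tau^j}\rfloor\quad(1\le j\le q),\qquad n'=t_q+n_1.
\]
Take a Rokhlin tower of height $n'$ and measure at least $1-\nu'$. One of its levels meets $\bigcap_{j=0}^q\sigma^{-t_j}\Omega'$ in a set $F$ with $n'\PP(F)\ge1-(q+2)\nu'$. The sets $\sigma^iF$, $0\le i<n'$, are disjoint.

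Along the orbit of each $\omega\in F$, and for $0\le j\le q$, insert in the time interval $[t_j,t_j+n_1)$ gates spelling $\tau^{j+1}(\tau^j)^{-1}$. Leave $P$ unchanged elsewhere, and call the result $\tilde P$. Then $\tilde P=Q[a]+T$ with $\norm T_*\le C\epsilon$, where $C$ depends only on $K_g$, $g$ and $Q$. We choose $\epsilon$ so that $C\epsilon\le\nu$.

Set $L_i=E_i$ on $F$ and outside the tower over $F$, and propagate these lines up the tower by $\tilde P$. The total permutation is the identity, so the $L_i$ are independent and equivariant. On
\[
\Omega_{\tau^j}=\bigcup_{t_{j-1}+n_1\le i<t_j}\sigma^iF
\]
we have $\tilde P=P$ and $L_i=E_{\tau^j(i)}$. The measure of $\Omega_\tau$ is within $(q+2)\nu'+o(1)$ of $p_\tau$ as $n\to\infty$. This proves (2) when $\nu'$ is small and $n$ is large.

The exponent of $L_i$ is $\int\log\norm{\tilde P_\omega|_{L_i}}\,d\PP$. The gates contribute $O(\PP(F))=o(1)$ to this integral. Elsewhere the integrand is one of the integrable functions $\varphi_j=\log\norm{P_\omega|_{E_j}}$, so the remaining points outside $\bigcup_\tau\Omega_\tau$ contribute arbitrarily little when $\nu'$ is small and $n$ is large. Since $\PP(\Omega_\tau\triangle\sigma\Omega_\tau)\le2/n'$, the $L^1$ ergodic theorem gives
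\[
\int_{\Omega_\tau}\varphi_j\,d\PP=\PP(\Omega_\tau)\gamma_j(P)+o(1).
\]
This proves the first part of (1).

Finally, take $\chi'\in(\chi,\log\rho)$ and $\ell$ such that the function $q_\ell$ associated to $(P,W)$ satisfies
\[
\frac1\ell\int\log\max\{q_\ell,e^{\ell\chi'}\}\,d\PP<\log\rho.
\]
The corresponding function for $(\tilde P,\bigoplus_iL_i)$ is bounded independently of $n$, and equals $q_\ell$ outside a set of measure $O(1/n)$. It satisfies the same inequality for large $n$, and Kingman's theorem gives $\chi(\tilde P/\bigoplus_iL_i)<\log\rho$.\qed

\subsection{Completing the proofs of Theorems \ref{thmA} and \ref{thmB}}

We use a classical fact about majorisation \cite[Chapters 2 and 4]{MOA}. Let $y,z\in[0,\infty)^n$ be non-increasing, with each partial sum of $y$ at most that of $z$. Then $y$ is a convex combination of vectors obtained from $z$ by permuting the entries and replacing some of them by $0$. If the total sums agree then permutations suffice.

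\begin{proof}[The proof of Theorem \ref{thmA}(2)]
After increasing $d$ we may assume that either $d\in\D_r(Q)$ or $d$ exceeds every element of $\D_r(Q)$. Let $g=2d$. For regular $\rho$, let $x^0$ be obtained from $x$ by replacing its last $g$ entries by $\log r$. If $\rho$ is close to $r$ then $x_j^0=\gamma_j^r(Q)$ for $j\le d$. We claim that there is a probability vector $p$ on $\Sym$ with
\begin{equation}\label{eq:convex}
\sum_\tau p_\tau x^0_{\tau(j)}=\xi_j\qquad(j\le d).
\end{equation}
The elements of $\D_r(Q)$ cut $\{1,\dots,d\}$ into blocks. Apply the fact above to $\xi-\log r$ and $x^0-\log r$ on each block. On a block that ends in $\D_r(Q)$ the sums agree, so permutations of the block suffice. If $d\notin\D_r(Q)$ there is a final block $(d_*,d]$, and $\Sym$ contains all permutations of $(d_*,M]$. At least $d$ of the last $g$ positions lie beyond $d$, and sending $j$ to one of them replaces the $j$th entry by $\log r$. This proves the claim.

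Suppose that $d\in\D_r(Q)$. Then $p$ can be chosen to fix all $j>d$. Apply Proposition \ref{prop:main}. Up to an error $\nu+\log(\rho/r)$, the exponents of $L_1,\dots,L_d$ are $\xi_1,\dots,\xi_d$, and those of the other lines are at most $\gamma_d(Q)\le\xi_d$.

Suppose that $d\notin\D_r(Q)$. Change $p$ slightly so that all its entries are positive, and apply Proposition \ref{prop:main} with $\nu<\min_\tau p_\tau$. Then replace $a_g$ by $0$ on every $\Omega_\tau$ with $\tau^{-1}(M)>d$. On such a set this annihilates the line $L_{\tau^{-1}(M)}=\C h_g$. By (F1) it affects neither the other lines nor the quotient by $\bigoplus_iL_i$. Every $L_i$ with $i>d$ is annihilated on a set of positive measure, so its exponent becomes $-\infty$. The exponents of $L_1,\dots,L_d$ are unchanged.

In either case Lemma \ref{lem:quot} shows that the first $d$ exponents of the resulting cocycle tend to $\xi_1,\dots,\xi_d$ as $\rho\to r$, provided that $\nu$ and the change in $p$ tend to zero. Since $g$ is fixed, Lemma \ref{lem:admissible} shows that the sequence obtained is an $r$-perturbation, which is strict under the stated conditions.
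\end{proof}

\begin{proof}[The proof of Theorem \ref{thmB}]
By Theorem \ref{thmC}, (1) implies (2) and (3), and (3) clearly implies (4). Suppose that $d\notin\D_r(Q)$. Take $g=1$ and a regular $\rho$ close to $r$, so that $d\le D$ and $d$ is free. Apply Proposition \ref{prop:main} with $p_{\mathrm{id}}=\frac23$ and $p_{\tau_d}=\frac13$. Letting $\rho\to r$ and $\nu\to0$ we obtain an $r$-perturbation $(P_k)$, strict under the stated conditions. By Lemma \ref{lem:quot}, $d$ is a gap of $P_k$ for large $k$, and
\[
\Lambda_d(P_k)\to\Lambda_d(Q)-\tfrac13\big(\gamma_d(Q)-\gamma^r_{d+1}(Q)\big).
\]
So (2) fails. The line $L_{d+1}$ has exponent less than $\gamma_d(P_k)$, and therefore lies in $V_{d,P_k}$. On $\Omega_{\tau_d}$ it equals $E_d\subseteq U_{d,Q}$. On this set, whose measure tends to $\frac13$,
\[
\tnorm{\Pi_{d,P_k}(\omega)-\Pi_{d,Q}(\omega)}\ge\min\{\wnorm u:u\in U_{d,Q}(\omega),\ \norm u=1\}.
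\]
The right-hand side is positive and independent of $k$, so (4) fails.
\end{proof}

\begin{remark}
Under (H), Corollary \ref{cor:indiv} is also sharp. Suppose that an exponent larger than $\log r$ occupies exactly the indices $a<j\le b$. If $b\notin\D_r(Q)$, replace $\gamma^r_{a+1}(Q),\dots,\gamma^r_{b+1}(Q)$ by their mean. If $0<a\notin\D_r(Q)$, do the same with $\gamma_a(Q),\dots,\gamma_b(Q)$. The result lies in $\mathcal M_r(Q)$, so in either case none of $\gamma_{a+1},\dots,\gamma_b$ is stable.
\end{remark}

\section{Application to random dynamical systems}\label{sec:app}

Fix $\ell\ge2$, $\alpha\in(0,1)$ and $K>0$. Let $\mathcal E$ be the set of $\mathcal C^\ell$ maps $T$ of $S^1$ with $\inf\wnorm{T'}\ge\alpha^{-1}$ and $\mathcal C^\ell$ norm at most $K$. Let $X=W^{\ell-1,1}(S^1)$, with a multiple of the $W^{\ell-2,1}$ norm as weak norm, and let $r=\alpha^{\ell-1}$. For measurable $\mathcal T:\Omega\to\mathcal E$ let $\mathcal L_{\mathcal T}$ be the Perron-Frobenius cocycle, and let $\mathcal J_n$ be convolution with the Fej\'er kernel $J_n$.

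We take the following facts from \cite[Section 5]{Cr}. The space $X$ is a pre-compact Saks space. The cocycles $\mathcal L_{\mathcal T}$ and $\mathcal J_n\mathcal L_{\mathcal T}$ satisfy \eqref{eq:ly} with constants depending only on $\ell,\alpha,K$, and have weak norm at most $R$. Moreover
\[
\tnorm{\mathcal L_{\mathcal T}-\mathcal L_{\mathcal S}}\le C\esssup_\omega d_{\mathcal C^{\ell-1}}(\mathcal T_\omega,\mathcal S_\omega),\qquad\tnorm{\mathcal J_n-\Id}\le C\int_{-1/2}^{1/2}J_n(y)\wnorm y\,dy.
\]
The last integral is $O(n^{-1}\log n)$.

\begin{theorem}
Let $\mathcal T:\Omega\to\mathcal E$ be measurable and $Q=\mathcal L_{\mathcal T}$. Consider either
\begin{itemize}
\item $P_k=\mathcal L_{\mathcal S_k}$, for measurable $\mathcal S_k:\Omega\to\mathcal E$ with $\delta_k=\esssup_\omega d_{\mathcal C^{\ell-1}}(\mathcal T_\omega,\mathcal S_{k,\omega})\to0$; or
\item $P_k=\mathcal J_kQ$, with $\delta_k=k^{-1}\log k$.
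\end{itemize}
Then every limit point of $(\gamma_j^r(P_k))_j$ lies in $\mathcal M_r(Q)$. For $d\in\D_r(Q)$ and $0<\eta<\eta_d$,
\[
\wnorm{\Lambda_d(P_k)-\Lambda_d(Q)}+\tnorm{\Pi_{d,P_k}-\Pi_{d,Q}}=O(\delta_k^\eta).
\]
At every gap $d\notin\D_r(Q)$ with $\gamma_d(Q)>\log r$, there is a strict $r$-perturbation of $Q$ along which $\Lambda_d$ does not converge to $\Lambda_d(Q)$ and the projections do not converge to $\Pi_{d,Q}$.
\end{theorem}
\begin{proof}
In view of Theorems \ref{thmA} and \ref{thmC} and the proof of Theorem \ref{thmB}, we need only show that $X$ is ample. Given $p$, let $Z$ be spanned by $e^{2\pi ijy}$, $n\le j<n+p$, and put $t=1/n$. As $n\to\infty$ we have $\norm{h^{(j)}}_{L^1}=(2\pi n)^j(1+o(1))\norm h_{L^1}$ uniformly on $Z$. So $\wnorm h\le Ct\norm h$ on $Z$ for large $n$, with $C$ independent of $p$.

For $n\ge p$ the de la Vall\'ee Poussin operator $\mathcal V=2\mathcal J_{4n+1}-\mathcal J_{2n}$ is the identity on $Z$. It has norm at most $3$ for both norms, and $\norm{\mathcal Vb}\le Cn\wnorm b$ by Bernstein's inequality. Hence for $h\in Z$ and $b\in X$,
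\[
\norm h\le\norm{\mathcal V(h-b)}+\norm{\mathcal Vb}\le3\norm{h-b}+Ct^{-1}\wnorm b .
\]
Taking the infimum over $b$ gives $\norm h\le\max\{3,C\}\norm h_t$.
\end{proof}

We do not know whether the instability in the last assertion can always be produced by perturbing the maps $\mathcal T_\omega$ themselves.

\appendix

\section{Proofs for Sections \ref{sec:prelims} and \ref{sec:attain}}

\begin{proof}[The proof of Lemma \ref{lem:quot}]
Let $\varpi$ be a projection onto $W(\sigma^n\omega)$ of norm at most $M$. The kernel of $\varpi P^n_\omega$ has codimension at most $M$, and on it $\norm{P^n_\omega f}\le(M+1)q_n(\omega)\norm f$. Thus $\gamma_{M+1}(P)\le\chi(P/W)$.

Let $d$ be a gap with $\gamma_d(P)>\chi(P/W)$. Every unit vector of $U_{d,P}(\sigma^n\omega)$ lies within $q_n(\omega)/\m(P^n_\omega|_{U_{d,P}})$ of $W(\sigma^n\omega)$, and this ratio tends to zero. By recurrence $U_{d,P}\subseteq W$.

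The inequality $\gamma_j(P|_W)\le\gamma_j(P)$ holds because restriction does not increase $c_j$. If $\gamma_j(P)>\chi(P/W)$ then there is a gap $d\in[j,M]$ with $\gamma_d(P)=\gamma_j(P)$. Since $U_{d,P}\subseteq W$, we get $\gamma_j(P|_W)\ge\gamma_j(P)$.
\end{proof}

\begin{proof}[The proof of Lemma \ref{lem:simple}]
It suffices to split one Oseledets space $E\subseteq U_{M,P}$ with $\dim E\ge2$, by an arbitrarily small perturbation that has range in $E$, vanishes on the other Oseledets spaces in $U_{M,P}$, and moves the exponents arbitrarily little. By Lemma \ref{lem:quot} such a perturbation leaves $U_{M,P}$ as the fast space, so the step can be repeated, and fewer than $M$ steps are needed.

Let $\gamma$ be the exponent of $E$. Choose projections $\varpi_\omega$ onto $E(\omega)$ that vanish on the other Oseledets spaces in $U_{M,P}$ and have $\Theta(\omega):=\norm{\varpi_\omega}_*<\infty$. For small $\epsilon>0$ we shall take $K=K_E\varpi$, where $K_E(\omega)$ acts on $E(\omega)$ with norm at most $3\epsilon/\Theta(\omega)$. Then $\norm K_*\le3\epsilon$. The sum of the exponents on $E$ changes by $O(\epsilon)$, and the top exponent is upper semicontinuous under uniformly small perturbations. So all the exponents on $E$ tend to $\gamma$ as $\epsilon\to0$.

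Put $b=\int\log(1+\epsilon/\Theta)\,d\PP>0$. By Egorov's theorem there are $n_0$ and a set $F$ of positive measure, on which $\Theta$ is bounded, such that for $\omega\in F$, $m\ge n_0$ and all unit $v\in E(\omega)$,
\[
\Big\lvert\frac1m\log\norm{P^m_\omega v}-\gamma\Big\rvert\le0.1b,\qquad\sum_{0<j<m}\log\Big(1+\frac\epsilon{\Theta(\sigma^j\omega)}\Big)\ge0.9bm.
\]
Shrink $F$ so that $\PP(F)<0.1b$ and all return times to $F$ are very large. Choose unit vectors $u(\omega)\in E(\omega)$ for $\omega\in F$.

Let $\omega\in F$ have return time $m$. Apply Lemma \ref{lem:inter} to the spaces $E(\sigma^j\omega)$, with $\norm{\cdot}/\Theta(\sigma^j\omega)$ in the role of the weak norm. Take $u_0=u(\omega)$, and take for $v_0$ a unit vector with $P^m_\omega v_0\in\C u(\sigma^m\omega)$. Then $\Gamma\ge ce^{0.9bm}$, with $c>0$ independent of $\omega$ and $m$, so \eqref{eq:weak} holds. The perturbed product sends $u(\omega)$ to a multiple of $u(\sigma^m\omega)$ of norm at least $e^{(\gamma+0.7b)m}$.

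Define $K_E(\sigma^j\omega)=K_j$ for $0<j<m$. At a point of $F$ let $1+K_E=(1+K_0)(1+K')$, where $K'$ is the final operator of the preceding orbit segment. The top exponent of $P(1+K_E)$ on $E$ is then at least $\gamma+0.7b$. On the other hand, $\wnorm{\det(1+K_j)}\le1+\norm{K_j}$ because $K_j$ has rank at most one. So the sum of the exponents on $E$ is at most $\gamma\dim E+b+\PP(F)$, and their mean is at most $\gamma+0.55b$. The exponents on $E$ are therefore not all equal.
\end{proof}

\end{document}
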